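\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\restriction}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Fn}{{\rm Fn}}
\newcommand{\irr}{{\rm irr}}
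\newcommand{\Dep}{{\rm Depth}}
\newcommand{\vare}{\varepsilon}
\newcommand{\lpr}{\leq_{\rm pr}}

\title{Mitchell forcing for irredundance and $\Dep$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E35, 03G05; Secondary 03E55, 46B26, 54A25}
\keywords{Boolean algebras, irredundance, depth, biorthogonal systems,
Mitchell forcing}

\begin{document}

\begin{abstract}
We show that, relative to inaccessible cardinals, it is consistent that every
Boolean algebra of size $\aleph_n$, $2\leq n<\omega$, has an irredundant subset
of size $\aleph_n$. Relative to a measurable cardinal, it is consistent that
every Banach space of density $\aleph_2$ has a biorthogonal system of size
$\aleph_2$. In these models compact spaces of hereditary density $\aleph_1$ have
hereditary Lindel\"of degree at most $\aleph_1$, and every subalgebra of
$\cP(\omega_1)$ of size $\aleph_2$ has a subalgebra of the same size and of
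countable depth. The same can be arranged at the successor of any uncountable
regular cardinal.
\end{abstract}

\maketitle

\section{Introduction}
Many interesting Boolean algebras of size $\lambda^+$ are built so that no
subset of size $\lambda^+$ is in general position. We are interested in whether
such algebras exist in ZFC. A subset of a Boolean algebra $\bB$ is
{\em irredundant\/} if none of its members lies in the subalgebra generated by
the others. Put
\[\begin{array}{lcl}
\irr(\bB)&=&\sup\{|X|:X\subseteq\bB\mbox{ is irredundant}\},\\
\Dep(\bB)&=&\sup\{|X|:X\subseteq\bB\mbox{ is a well-ordered chain}\},\\
\Dep_{\rm Sr}(\bB)&=&\{(\Dep(\bB'),|\bB'|):\bB'\mbox{ is an infinite subalgebra
of }\bB\}.
\end{array}\]
For regular $\theta<\lambda=\lambda^{<\lambda}$, Ros{\l}anowski and Shelah
\cite{RS} forced an algebra of size $\lambda^+$ all of whose subalgebras of size
$\lambda^+$ have depth $\theta$, and they asked whether forcing is needed.
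Probably the best known question of this kind is whether ZFC proves that there
is an algebra with $\irr(\bB)<|\bB|$ (see Monk \cite[Chapter 8]{M2}). It has two
close relatives. Does ZFC give a Banach space with no biorthogonal system as
large as its density? Does it give a compact space $K$ whose hereditary density
${\rm hd}(K)$ is smaller than its hereditary Lindel\"of degree ${\rm hL}(K)$?

At $\aleph_1$ these questions are settled. Uncountable algebras of countable
irredundance were constructed by Rubin \cite{Ru} from $\diamondsuit$, by Kunen
from CH (see \cite{Ne}) and by Todorcevic \cite{To1} from
${\mathfrak b}=\aleph_1$. In the other direction, Todorcevic showed that,
consistently, every uncountable Boolean algebra has an uncountable irredundant
subset \cite{To2} and every non-separable Banach space has an uncountable
biorthogonal system \cite{To3}. Szentmikl\'ossy \cite{Sz} proved that under
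${\rm MA}_{\aleph_1}$ hereditarily separable compact spaces are hereditarily
Lindel\"of.

Much less is known about finding sets of size $\aleph_2$. Brech and Koszmider
\cite{BK} forced a compact scattered space $K$ of height $\omega_2$ with
hereditarily separable finite powers, and it is a counterexample for all three
questions at once. Cummings and Shelah \cite{CS} have a model in which each
infinite $\bB$ has an irredundant subset $X$ with $2^{|X|}=2^{|\bB|}$, but this
does not give $|X|=|\bB|$. The result closest to ours is due to Hida and
Koszmider \cite{HK}. They proved that, consistently, $2^{\aleph_0}=\aleph_2$ and
every norm discrete family of $\aleph_2$ operators on the {\em separable\/}
Hilbert space has an irredundant subfamily of size $\aleph_2$. For Boolean
algebras this takes care of the subalgebras of $\cP(\omega)$. We treat arbitrary
algebras, compact spaces and Banach spaces.

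A {\em bidiscrete system\/} in a compact space $K$ is a family of pairs
$(y^0_\xi,y^1_\xi)$ of points for which there are $f_\xi\in C(K)$ such that
$f_\eta(y^0_\xi)\neq f_\eta(y^1_\xi)$ exactly when $\eta=\xi$. It is a discrete
subspace of $K^2$. The density and the spread of $K$ are denoted by ${\rm d}(K)$
and ${\rm s}(K)$; both are at most ${\rm hd}(K)$.

\begin{theorem}
\label{main}
Let $\lambda$ be regular and uncountable, and let $\kappa>\lambda$ be
inaccessible. In some forcing extension which preserves all cardinals
$\leq\lambda$ we have $\kappa=\lambda^+$ and the following.
\begin{enumerate}
\item[(a)] Every Boolean algebra of size $\geq\lambda^+$ has an irredundant
subset of size $\lambda^+$.
\item[(b)] Every compact space of weight $\geq\lambda^+$ has a bidiscrete system
of size $\lambda^+$.
\item[(c)] If $K$ is compact and ${\rm d}(K),{\rm s}(K)\leq\lambda$, then
${\rm hL}(K)\leq\lambda$.
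\item[(d)] If $\bB$ is a subalgebra of $\cP(\lambda)$ of size $\lambda^+$, then
$(\theta,\lambda^+)\in\Dep_{\rm Sr}(\bB)$ for every infinite cardinal
$\theta\leq\Dep(\bB)$.
\end{enumerate}
If $\kappa$ is measurable, then also:
\begin{enumerate}
\item[(e)] Every Banach space of density $\geq\lambda^+$ has a biorthogonal
system of size $\lambda^+$.
\end{enumerate}
Moreover, if $N$ is an ordinal and there is an increasing $N$--sequence of
inaccessible cardinals above $N$, then in some forcing extension (a)--(d) hold
for all $\lambda=\aleph_{i+1}$, $i<N$, simultaneously.
\end{theorem}

So, granted the large cardinals, none of the three questions has a ZFC example at
$\aleph_2,\aleph_3,\ldots$. Clause (d) says that in our models the phenomenon
discovered in \cite{RS} cannot occur inside $\cP(\lambda)$. We do not answer the
three questions for all cardinals at once. Our models satisfy
${\mathfrak b}=\aleph_1$, so they contain examples at $\aleph_1$, and the method
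does not reach successors of singular cardinals.

Let us explain how the proof goes. We use the forcing of Mitchell \cite{Mi},
which adds Cohen reals and collapses cardinals by conditions that may depend on
those reals. Everything follows from a dichotomy (Theorem \ref{dich}) for
families $\cA$ of real functions on $\lambda$. It may be that boundedly many
collapses, together with all the Cohen reals, suffice to produce every member of
$\cA$. Then $\lambda^+$ members of $\cA$ are values of a single name at mutually
generic Cohen objects. Such a sequence does not remember its order, so a function
which is far from its predecessors is far from all the others. If instead
unboundedly many collapses are needed, then we let single Cohen bits choose
between conflicting collapsing conditions. This makes $\lambda^+$ members of
$\cA$ independent on one countable set. Clause (e) needs an additional argument,
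because a Banach space may look small on every small set of functionals.

The device of choosing between conditions by a Cohen bit is Mitchell's, and
Baumgartner used Mitchell's model to exclude thin-thick superatomic algebras (see
\cite{BS}). Counting Cohen names up to isomorphism goes back to Kunen \cite{Ku},
and its use for irredundance follows \cite{HK}. Independence of families of
functions is Rosenthal's notion \cite{Ro}. We will also quote the following.

\begin{proposition}
\label{quoted}
\begin{enumerate}
\item {\rm (McKenzie, see \cite[4.23]{Ko})} A maximal irredundant subset of a
Boolean algebra generates a dense subalgebra.
\item {\rm (D\v{z}amonja and Juh\'asz \cite{DJ})} Every infinite compact space
$K$ has a bidiscrete system of size ${\rm d}(K)$.
\item {\rm (Easton's lemma, see \cite{Cu})} Let $\kappa$ be regular and
uncountable, let $\bP$ be $\kappa$--cc and let $\bT$ be $({<}\kappa)$--closed.
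Then $\bP$ is $\kappa$--cc in $\bV^{\bT}$, and every sequence of ordinals of
length $<\kappa$ from $\bV^{\bP\times\bT}$ is in $\bV^{\bP}$.
\end{enumerate}
\end{proposition}

The forcing and the dichotomy are presented in Section 2. Clauses (a)--(d) are
proved in Section 3 and clause (e) in Section 4.
\medskip

\noindent{\bf Notation:}\qquad As in \cite{RS}, $p\leq q$ means that $q$ is the
{\em stronger\/} condition.
\begin{enumerate}
\item $\Fn(I)$ is the set of finite partial functions from $I$ to $2$, ordered by
inclusion.
\item A dot marks a name, and $\tau[c]$ is the value of the name $\tau$ at the
generic object $c$. A function $f:\lambda\to\bR$ is identified with the set
$\{(x,r)\in\lambda\times\bQ:r<f(x)\}$, where $\bQ$ denotes the rationals.
\item Compact spaces are Hausdorff and Banach spaces are real. On functions,
$\|\cdot\|$ is the supremum norm.
\item A {\em biorthogonal system\/} in $X$ is a family of pairs $(y_\xi,g_\xi)\in
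X\times X^*$ such that $g_\xi(y_\xi)=1$ and $g_\xi(y_\eta)=0$ for $\eta\neq\xi$.
\end{enumerate}

\section{The forcing and the functions it adds}
Fix an ordinal $N\geq 1$ and an increasing sequence of cardinals
$\langle\lambda_i:i\leq N\rangle$ such that
\begin{itemize}
\item $\lambda_0$ is regular and uncountable,
\item $\lambda_{i+1}$ is inaccessible for $i<N$,
\item for limit $i\leq N$, the cardinal $\sigma_i=\sup_{j<i}\lambda_j$ is
singular and $\lambda_i=\sigma_i^+$.
\end{itemize}
For the first part of Theorem \ref{main} we take $N=1$, $\lambda_0=\lambda$ and
$\lambda_1=\kappa$. For its last sentence we take $\lambda_0=\aleph_1$ and let
the $\lambda_{i+1}$ be the given inaccessibles. They lie above $N$, so each
$\sigma_i$ is singular.

Put $\Theta=\lambda_N$ and $\bC=\Fn(\Theta)$. Let $E_i$ be the set of successor
cardinals strictly between $\lambda_i$ and $\lambda_{i+1}$, and let
$E=\bigcup_{i<N}E_i$.

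\begin{definition}
A {\em term\/} is a function $t$ with $\dom(t)\subseteq E$ such that for each
$i<N$:
\begin{enumerate}
\item[$(\alpha)$] $|\dom(t)\cap E_i|<\lambda_i$,
\item[$(\beta)$] if $\gamma\in\dom(t)\cap E_i$, then $t(\gamma)$ is a nice
$\Fn(\gamma)$--name for a subset of $\lambda_i\times\gamma$, forced to be a
partial function of size $<\lambda_i$.
\end{enumerate}
For $\gamma\notin\dom(t)$ we read $t(\gamma)$ as a name for $\emptyset$. The
forcing notion $\bP$ consists of all pairs $(p,t)$ where $p\in\bC$ and $t$ is a
term. We let $(p,t)\leq(p',t')$ if $p\subseteq p'$, $\dom(t)\subseteq\dom(t')$
and
\[p'\rest\gamma\forces t(\gamma)\subseteq t'(\gamma)\qquad\mbox{for all }
\gamma\in\dom(t).\]
We write $t\lpr t'$ if $(\emptyset,t)\leq(\emptyset,t')$. For $\alpha\leq\Theta$
let $\bP^\alpha=\{(p,t)\in\bP:\dom(t)\subseteq\alpha+1\}$, and let $\bT^\alpha$
be the set of terms with domain disjoint from $\alpha+1$, ordered by $\lpr$.
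\end{definition}

Note that the Cohen part of a condition in $\bP^\alpha$ is not restricted. The
map $(p,t)\mapsto(p,t\rest(\alpha+1))$ is a projection of $\bP$ onto
$\bP^\alpha$. Names defined by cases are always replaced by equivalent nice
names.

Let $G\subseteq\bP$ be generic over $\bV$, let $G^\alpha=G\cap\bP^\alpha$, and
let $C:\Theta\to 2$ be the union of the Cohen parts of conditions in $G$. The
next lemma is standard (compare \cite{Mi}, \cite{Cu}).

\begin{lemma}
\label{basic}
Let $i<N$ and $\kappa=\lambda_{i+1}$.
\begin{enumerate}
\item $\bT^0$ is $({<}\lambda_0)$--closed, $\bT^\kappa$ is
$({<}\kappa)$--closed, and $\bP^\kappa$ is $\kappa$--cc.
\item For each $\alpha$, $\bP$ is a projection of $\bP^\alpha\times\bT^\alpha$.
\item Every sequence of ordinals from $\bV[G]$ of length $<\lambda_0$ is in
$\bV[C]$, and every one of length $<\kappa$ is in $\bV[G^\kappa]$.
\item Cardinals $\leq\lambda_0$ are preserved. In $\bV[G]$, $\lambda_i$ is
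regular and $\kappa=\lambda_i^+$. In particular, if $\lambda_0=\aleph_1$, then
$\lambda_i=\aleph_{i+1}$ in $\bV[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1)\quad For closure take names for unions, coordinate by coordinate. Among
$\kappa$ conditions $(p,t)\in\bP^\kappa$, the inaccessibility of $\kappa$ gives
$\kappa$ many with the same $t\rest\lambda_i$ whose remaining parts form a
$\Delta$--system and agree on its root. These are pairwise compatible.
\smallskip

\noindent 2)\quad Send $((p,t_0),t_1)$ to $(p,t_0\cup t_1)$. Suppose
$(p',t')\geq(p,t_0\cup t_1)$. For $\gamma>\alpha$ replace $t'(\gamma)$ by the
name which equals $t'(\gamma)$ if $p'\rest\gamma\subseteq\dot C$ and
$t_1(\gamma)$ otherwise. The resulting condition is equivalent to $(p',t')$, and
its part above $\alpha$ is a $\lpr$--extension of $t_1$.
\smallskip

\noindent 3)\quad Use (1), (2) and Proposition \ref{quoted}(3), with $\alpha=0$
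and with $\alpha=\kappa$.
\smallskip

\noindent 4)\quad By (3), cardinals $\leq\lambda_0$ are preserved, and
$\lambda_0$ and all $\lambda_{j+1}$ stay regular. If $i$ is limit and $\lambda_i$
were no longer regular, then it would have a cofinal sequence of length
$\leq\lambda_j$ for some $j<i$. By (3) this sequence would lie in a
$\lambda_{j+1}$--cc extension of $\bV$, which is impossible. Finally, $G$ adds a
map from $\lambda_i$ onto each $\gamma\in E_i$.
\end{proof}

\noindent{\bf From now on we fix $i<N$ and write $\lambda=\lambda_i$,
$\kappa=\lambda_{i+1}$.}
\medskip

In $\bV[G]$ we have $2^{\aleph_0}\geq\kappa$, so the usual $\Delta$--lemma for
infinite sets is not available. It survives for sets from the ground model.

\begin{lemma}
\label{delta}
Let $\mu<\kappa$ be an infinite cardinal of $\bV$. Suppose that $\langle
S_\xi:\xi<\kappa\rangle\in\bV[G]$ and each $S_\xi$ is in
$([\Theta]^{\leq\mu})^{\bV}$. Then there are $Y\in([\Theta]^{<\kappa})^{\bV}$
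and $Z\in[\kappa]^\kappa\cap\bV[G]$ such that the sets $S_\xi\setminus Y$,
$\xi\in Z$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $\cY=([\Theta]^{<\kappa})^{\bV}$. By Lemma \ref{basic}, every subset of
$\Theta$ of size $<\kappa$ from $\bV[G]$ is covered by a member of $\cY$. So it
is enough to find $Y\in\cY$ such that for every $Y'\in\cY$ there are $\kappa$
many $\xi$ with $S_\xi\cap Y'\subseteq Y$. Then $Z$ can be chosen by recursion.

Suppose there is no such $Y$. Then $\bV[G]$ has a function $F:\cY\to\cY$ such
that, for each $Y$, all but fewer than $\kappa$ of the sets $S_\xi$ meet
$F(Y)\setminus Y$. By Lemma \ref{basic}(2) we may assume that
$\bV[G]\subseteq\bV[L][G^\kappa]$, where $G^\kappa\times L$ is generic for
$\bP^\kappa\times\bT^\kappa$. The forcing $\bP^\kappa$ is $\kappa$--cc in
$\bV[L]$, and $\bV[L]$ has no new sequences of length $<\kappa$. Hence $\bV[L]$
has a function $F^*:\cY\to\cY$ with $F(Y)\subseteq F^*(Y)$ for all $Y$. In
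$\bV[L]$ choose an increasing sequence $\langle Y_\nu:\nu<(\mu^+)^{\bV}\rangle$
in $\cY$ with $F^*(Y_\nu)\subseteq Y_{\nu+1}$. It has length $<\kappa$, so it is
in $\bV$. As $\kappa$ is regular in $\bV[G]$, some $S_\xi$ meets all the sets
$Y_{\nu+1}\setminus Y_\nu$. This contradicts $|S_\xi|\leq\mu$ in $\bV$.
\end{proof}

The following lemma is the main point. It says that a function which needs the
collapses above $\alpha$ copies infinitely many Cohen bits from
$[\alpha,\alpha^+)$, at places which are listed in the ground model.

\begin{lemma}
\label{split}
Let $\alpha$ be a cardinal of $\bV$, $\lambda_0<\alpha<\Theta$. Let $f\in\bV[G]$
be a real function on an ordinal, $f\notin\bV[G^\alpha]$. Then there are
rationals $r<s$ and a sequence $\langle x_k,q_k,\eta_k:k<\omega\rangle\in\bV$
such that
\begin{enumerate}
\item $x_k\in\dom(f)$, $q_k\in\bC$ and
$\eta_k\in[\alpha,(\alpha^+)^{\bV})\setminus\dom(q_k)$,
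\item the sets $\dom(q_k)\cup\{\eta_k\}$, $k<\omega$, are pairwise disjoint,
\item if $q_k\cup\{(\eta_k,0)\}\subseteq C$ then $f(x_k)<r$, and if
$q_k\cup\{(\eta_k,1)\}\subseteq C$ then $f(x_k)>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\bV$. Let $(p,t)$ force that $\dot f$ is a real function on a given
ordinal and $\dot f\notin\bV[\dot G^\alpha]$. We will find a stronger condition
which forces the conclusion.

\begin{claim}
\label{step}
Let $t\lpr t'$ and let $J$ be a countable set. Then there are $x$, rationals
$r<s$, $q\supseteq p$, $\eta\in[\alpha,\alpha^+)\setminus(J\cup\dom(q))$ and a
term $t''$ such that $t'\lpr t''$ and
\[(q\cup\{(\eta,0)\},t'')\forces\dot f(x)<r,\qquad
(q\cup\{(\eta,1)\},t'')\forces\dot f(x)>s.\]
\end{claim}

\begin{proof}[Proof of the claim]
Take any generic $G$ containing $(p,t')$, and let $f=\dot f[G]$. Let
$f^*(x)\leq\infty$ be the supremum of the rationals $s$ such that $\dot f(x)>s$
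is forced by some condition which is stronger than $(p,t')$ and whose projection
to $\bP^\alpha$ is in $G^\alpha$. Then $f^*\in\bV[G^\alpha]$ and $f\leq f^*$.
Since $f\neq f^*$, there are $x$ and rationals $r,s$ with $f(x)<r<s<f^*(x)$. So
we have two conditions stronger than $(p,t')$, both with projections in
$G^\alpha$, one forcing $\dot f(x)<r$ and the other forcing $\dot f(x)>s$.
Replace both projections by a common extension. We get conditions
$(q,t^0),(q,t^1)\geq(p,t')$ such that
\[t^0\rest(\alpha+1)=t^1\rest(\alpha+1),\qquad (q,t^0)\forces\dot f(x)<r,\qquad
(q,t^1)\forces\dot f(x)>s.\]
Pick $\eta\in[\alpha,\alpha^+)\setminus(J\cup\dom(q))$. For
$\gamma\in\dom(t^0)\cup\dom(t^1)$ let $t''(\gamma)$ be a name for
\[\left\{\begin{array}{ll}
t'(\gamma)&\mbox{if }q\rest\gamma\not\subseteq\dot C,\\
t^0(\gamma)&\mbox{if }q\rest\gamma\subseteq\dot C\mbox{ and }\gamma\leq\alpha,\\
t^e(\gamma)&\mbox{if }q\rest\gamma\subseteq\dot C,\ \gamma>\alpha\mbox{ and }
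\dot C(\eta)=e.
\end{array}\right.\]
In the last case $\gamma\geq\alpha^+>\eta$, so this is an $\Fn(\gamma)$--name.
Then $t'\lpr t''$ and $(q\cup\{(\eta,e)\},t'')\geq(q,t^e)$ for $e<2$.
\end{proof}

Apply the claim $\omega_1$ times, starting from $t_0=t$ and taking
$\lpr$--upper bounds at the (countable) limit stages. We get a
$\lpr$--increasing sequence $\langle t_\zeta:\zeta<\omega_1\rangle$ and objects
$x'_\zeta,r_\zeta,s_\zeta,q'_\zeta,\eta'_\zeta$ which satisfy the claim with
$t''=t_{\zeta+1}$, the $\eta'_\zeta$ being pairwise distinct. On an uncountable
set of $\zeta$ the following hold: $(r_\zeta,s_\zeta)$ has a constant value
$(r,s)$; the sets $\dom(q'_\zeta)\cup\{\eta'_\zeta\}$ form a $\Delta$--system
with a root $w$; $\eta'_\zeta\notin w$; and $q'_\zeta\rest w$ has a constant
value $p^*$. Note that $p\subseteq p^*$.

Let $\zeta_k$, $k<\omega$, be distinct members of this set, and let $t^*$ be a
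$\lpr$--upper bound of the terms $t_{\zeta_k+1}$. Put $x_k=x'_{\zeta_k}$,
$q_k=q'_{\zeta_k}\setminus p^*$ and $\eta_k=\eta'_{\zeta_k}$. Then (1) and (2)
hold, and $(p^*,t^*)$ forces (3).
\end{proof}

\begin{definition}
\label{defs}
We work in $\bV[G]$.
\begin{enumerate}
\item A family $\cA$ of real functions is {\em independent on a set $A$\/} if
there are rationals $r<s$ such that, for all disjoint finite
$\cA_0,\cA_1\subseteq\cA$, some $x\in A$ satisfies $f(x)<r$ for all $f\in\cA_0$
and $f(x)>s$ for all $f\in\cA_1$.
\item Let $Z\in[\kappa]^\kappa$. A sequence $\langle f_\xi:\xi\in Z\rangle$ of
real functions on $\lambda$ is a {\em Cohen sequence\/} if there are an
intermediate model $\bV\subseteq W\subseteq\bV[G]$, an ordinal $\nu<\kappa$, an
$\Fn(\nu)$--name $\tau\in W$ and functions $c_\xi:\nu\to 2$ such that:
\begin{enumerate}
\item[(i)] $f_\xi=\tau[c_\xi]$ for $\xi\in Z$,
\item[(ii)] for distinct $\xi_1,\ldots,\xi_m\in Z$, the tuple
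$(c_{\xi_1},\ldots,c_{\xi_m})$ is generic for $\Fn(\nu)^m$ over $W$,
\item[(iii)] if $\xi\in Z$ and $u\subseteq c_\xi$ is finite, then $u\subseteq
c_\eta$ for $\kappa$ many $\eta\in Z$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{theorem}
\label{dich}
In $\bV[G]$, let $\cA$ be a family of real functions on $\lambda$.
\begin{enumerate}
\item If $\cA\subseteq\bV[G^\alpha]$ for some $\alpha<\kappa$, then every
$\kappa$--sequence of members of $\cA$ has a Cohen subsequence.
\item Otherwise, $\cA$ has a subfamily of size $\kappa$ which is independent on
a countable set $A\in\bV$.
\end{enumerate}
\end{theorem}

\begin{proof}
1)\quad We may assume that $\alpha>\lambda$ is a cardinal of $\bV$. Let $\bS$ be
the set of those $(p,t)\in\bP^\alpha$ for which $\dom(p)\subseteq\alpha$, and let
$\mu=|\bS|$ (in $\bV$). Then $\lambda<\mu<\kappa$, and $\bP^\alpha$ is isomorphic
to $\bS\times\Fn(\Theta\setminus\alpha)$, so it is $\mu^+$--cc.

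Let $\langle f_\xi:\xi<\kappa\rangle$ be a sequence in $\cA$. Each $f_\xi$ has a
name in $\bV$ for the forcing $\bS\times\Fn(S_\xi)$, where $S_\xi\in\bV$ is a
subset of $\Theta\setminus\alpha$ of size $\leq\mu$. Take $Y$ and $Z$ from Lemma
\ref{delta}. We may assume that $Y\cap\alpha=\emptyset$ and that the sets
$S_\xi\setminus Y$, $\xi\in Z$, all have the same order type $\nu$. Put
$W=\bV[G\cap\bS][C\rest Y]$, and let $c_\xi$ be the composition of $C$ with the
increasing enumeration of $S_\xi\setminus Y$. The sets $S_\xi\setminus Y$ are
pairwise disjoint, so (ii) holds by the product lemma.

For $\xi\in Z$ there is a nice $\Fn(\nu)$--name $\tau_\xi\in W$ for a subset of
$\lambda\times\bQ$ such that $f_\xi=\tau_\xi[c_\xi]$. The cardinal $\kappa$ is
inaccessible in $W$, so there are fewer than $\kappa$ such names. Shrinking $Z$
we get (i). Finally, remove from $Z$ all the sets $\{\eta\in Z:u\subseteq
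c_\eta\}$, $u\in\Fn(\nu)$, which have size $<\kappa$. This removes fewer than
$\kappa$ points and gives (iii).
\smallskip

\noindent 2)\quad For each $\bV$--cardinal $\alpha\in(\lambda,\kappa)$ choose
$f_\alpha\in\cA\setminus\bV[G^\alpha]$, and let $r_\alpha,s_\alpha$ and $\langle
x^\alpha_k,q^\alpha_k,\eta^\alpha_k:k<\omega\rangle\in\bV$ be given by Lemma
\ref{split}. Put
$S_\alpha=\bigcup_{k<\omega}(\dom(q^\alpha_k)\cup\{\eta^\alpha_k\})$. By Lemma
\ref{delta} there are $Y\in\bV$ of size $<\kappa$ and a set $Z$ of $\kappa$ many
$\alpha$ for which the sets $S_\alpha\setminus Y$ are pairwise disjoint. The
intervals $[\alpha,(\alpha^+)^{\bV})$ are pairwise disjoint, so we may assume
that $\eta^\alpha_k\notin Y$ for all $\alpha\in Z$ and $k<\omega$. Since $\kappa$
is inaccessible in $\bV$, we may also assume that $r_\alpha=r$, $s_\alpha=s$,
$x^\alpha_k=x_k$ and $q^\alpha_k\rest Y$ do not depend on $\alpha\in Z$.

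Let $\alpha_1,\ldots,\alpha_m\in Z$ be distinct and let $e_1,\ldots,e_m<2$. Put
\[p_k=\bigcup_{1\leq l\leq m}\big(q^{\alpha_l}_k\cup
\{(\eta^{\alpha_l}_k,e_l)\}\big).\]
Each $p_k$ is a function, because its $m$ pieces agree on $Y$ and have disjoint
domains outside $Y$. The sequence $\langle p_k:k<\omega\rangle$ is in $\bV$ and
its members have pairwise disjoint domains. By genericity, $p_k\subseteq C$ for
some $k$. Then $f_{\alpha_l}(x_k)<r$ if $e_l=0$, and $f_{\alpha_l}(x_k)>s$ if
$e_l=1$. Thus the functions $f_\alpha$, $\alpha\in Z$, are distinct and
independent on $A=\{x_k:k<\omega\}$.
\end{proof}

Cohen sequences will mostly be used through the following symmetry.

\begin{lemma}
\label{sym}
Let $\langle f_\xi:\xi\in Z\rangle$ be a Cohen sequence and let $\vare$ be
rational. Let $P(y_0,\ldots,y_m)$ be an expression built from variables and
rational constants by $+$, $\cdot$ and $\max$. Suppose that
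$\|P(f_{\xi_0},\ldots,f_{\xi_m})\|\leq\vare$ for some distinct
$\xi_0,\ldots,\xi_m\in Z$. Then $\|P(f_{\eta_0},\ldots,f_{\eta_m})\|\leq\vare$
for some distinct $\eta_0,\ldots,\eta_m\in Z$ of which $\eta_0$ is the largest.
\end{lemma}

\begin{proof}
The inequality holds in $W[c_{\xi_0},\ldots,c_{\xi_m}]$. So some condition
$(u_0,\ldots,u_m)$ with $u_l\subseteq c_{\xi_l}$ forces it, over $W$, about the
values of $\tau$ at the $m+1$ generic functions. By (iii) we can choose distinct
$\eta_l\in Z$ with $u_l\subseteq c_{\eta_l}$ and with $\eta_0$ the largest. By
(ii) they are as required.
\end{proof}

\section{The algebras and why they are not narrow (in $\bV^{\bP}$)}
Throughout this section we work in $\bV[G]$, where $\kappa=\lambda^+$. For
$\cA\subseteq\ell_\infty(\lambda)$, let ${\rm alg}(\cA)$ be the smallest norm
closed subalgebra of $\ell_\infty(\lambda)$ which includes $\cA$ and the
constants.

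\begin{proposition}
\label{irrfun}
If $\cA\subseteq\ell_\infty(\lambda)$ has norm density $\geq\kappa$, then there
is $\cA'\subseteq\cA$ of size $\kappa$ such that $f\notin{\rm
alg}(\cA'\setminus\{f\})$ for each $f\in\cA'$.
\end{proposition}

\begin{proof}
First suppose that $\cA\subseteq\bV[G^\alpha]$ for some $\alpha<\kappa$. A closed
algebra generated by at most $\lambda$ functions has density $\leq\lambda$. So we
can choose $f_\xi\in\cA\setminus{\rm alg}(\{f_\eta:\eta<\xi\})$ for $\xi<\kappa$.
Passing to a subsequence, we may assume that for one rational $\vare>0$ the
distance from each $f_\xi$ to ${\rm alg}(\{f_\eta:\eta<\xi\})$ is greater than
$\vare$. By Theorem \ref{dich}(1) there is a Cohen subsequence $\langle
f_\xi:\xi\in Z\rangle$. If one of its members, say $f_{\xi_0}$, were in the
closed algebra generated by the others, then we would have
\[\|f_{\xi_0}-Q(f_{\xi_1},\ldots,f_{\xi_m})\|\leq\vare\]
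for some polynomial $Q$ with rational coefficients and distinct
$\xi_1,\ldots,\xi_m\in Z\setminus\{\xi_0\}$. By Lemma \ref{sym} this would also
happen with $\xi_0$ the largest index, contrary to the choice of $\vare$.

In the remaining case, Theorem \ref{dich}(2) gives $\kappa$ members of $\cA$
which are independent on a countable set $A\in\bV$. Let $\pi\in\bV$ map $\lambda$
onto $A$. The family $\{f\circ\pi:f\in\cA\}$ has $\kappa$ members at mutual
distances $>s-r$, so it has density $\geq\kappa$. By Lemma \ref{basic}(3) it is
included in $\bV[C]$, so the first case applies to it. The map $f\mapsto
f\circ\pi$ is a continuous unital homomorphism of $\ell_\infty(\lambda)$. Hence,
choosing one preimage in $\cA$ for each member of the resulting family, we get
$\cA'$.
\end{proof}

\begin{theorem}
\label{irr}
Every Boolean algebra of size $\geq\kappa$ has an irredundant subset of size
$\kappa$. Every compact space of weight $\geq\kappa$ has a bidiscrete system of
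size $\kappa$.
\end{theorem}

\begin{proof}
Let $|\bB|\geq\kappa$. By Proposition \ref{quoted}(1), we may assume that $\bB$
has a dense subalgebra of size $\leq\lambda$. Then $\bB$ embeds into
$\cP(\lambda)$. Apply Proposition \ref{irrfun} to the characteristic functions of
its elements, and note that the Boolean operations are given by polynomials.

Let $K$ be compact, of weight $\geq\kappa$. By Proposition \ref{quoted}(2), we
may assume that ${\rm d}(K)\leq\lambda$. Restricting functions to a dense set, we
identify $C(K)$ with a closed unital subalgebra of $\ell_\infty(\lambda)$. Its
density is the weight of $K$, so Proposition \ref{irrfun} gives $\cA'\subseteq
C(K)$. By the Stone--Weierstrass theorem, ${\rm alg}(\cA'\setminus\{f\})$
contains every continuous function which is constant wherever all members of
$\cA'\setminus\{f\}$ are constant. Hence for each $f\in\cA'$ there are two points
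of $K$ which are separated by $f$ and by no other member of $\cA'$.
\end{proof}

\begin{theorem}
\label{hL}
If $K$ is compact, ${\rm d}(K)\leq\lambda$ and ${\rm hL}(K)>\lambda$, then $K$
has a discrete subspace of size $\kappa$.
\end{theorem}

\begin{proof}
As ${\rm hL}(K)>\lambda$, there are points $y_\xi\in K$, $\xi<\kappa$, such that
$y_\xi$ is not in the closure of $\{y_\eta:\eta>\xi\}$. Choose continuous
functions $f_\xi:K\to[0,1]$ with $f_\xi(y_\xi)=1$ and $f_\xi(y_\eta)=0$ for
$\eta>\xi$. As before, we regard them as members of $\ell_\infty(\lambda)$. We
claim that there are $Z\in[\kappa]^\kappa$ and $r<s$ such that
\begin{enumerate}
\item[$(\otimes)$] for all distinct $\xi_0,\ldots,\xi_m\in Z$ there is $y\in K$
with $f_{\xi_0}(y)\geq s$ and $f_{\xi_l}(y)\leq r$ for $1\leq l\leq m$.
\end{enumerate}
This is clear if $\kappa$ of the functions are independent. Otherwise, by Theorem
\ref{dich}, there is a Cohen subsequence $\langle f_\xi:\xi\in Z\rangle$. The
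function
\[\max(0,\ f_{\xi_0}-f_{\xi_1}-\ldots-f_{\xi_m})\]
takes the value $1$ at $y_{\xi_0}$ whenever $\xi_0$ is the largest index. By
Lemma \ref{sym}, its norm is greater than $2/3$ for {\em all\/} distinct
$\xi_0,\ldots,\xi_m\in Z$. So $(\otimes)$ holds with $r=1/3$ and $s=2/3$.

By $(\otimes)$ and compactness, for each $\xi\in Z$ there is $z_\xi\in K$ such
that $f_\xi(z_\xi)\geq s$ and $f_\eta(z_\xi)\leq r$ for all $\eta\in
Z\setminus\{\xi\}$. The open sets $\{y:f_\xi(y)>r\}$ show that $\{z_\xi:\xi\in
Z\}$ is discrete.
\end{proof}

\begin{theorem}
\label{depth}
Let $\bB$ be a subalgebra of $\cP(\lambda)$ of size $\kappa$, and let
$\theta\leq\Dep(\bB)$ be an infinite cardinal. Then $\bB$ has a subalgebra of
size $\kappa$ and depth $\theta$.
\end{theorem}

\begin{proof}
We start with $\theta=\omega$, and we identify sets with their characteristic
functions. If $\kappa$ members of $\bB$ are independent, then they generate a
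free algebra, which is ccc and so has countable depth. Otherwise, by Theorem
\ref{dich}, $\bB$ contains a Cohen sequence $\langle a_\xi:\xi\in Z\rangle$ of
distinct elements. Let $W,\nu,c_\xi$ be as in Definition \ref{defs}.

\begin{claim}
The algebra generated by $\{a_\xi:\xi\in Z\}$ has no strictly increasing sequence
$\langle b_\zeta:\zeta<\omega_1\rangle$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose it has. By the $\Delta$--lemma we may assume that $b_\zeta=\sigma(\bar
a_w,\bar a_{v_\zeta})$. Here $\sigma$ is a fixed Boolean term, $w$ and the
$v_\zeta$ are pairwise disjoint finite subsets of $Z$, all $v_\zeta$ have the
same size $m$, and $\bar a_v$ lists the elements $a_\xi$, $\xi\in v$. Put
$W'=W[\langle c_\xi:\xi\in w\rangle]$, and let $d_\zeta$ be the filter on
$\Fn(\nu)^m$ given by $\langle c_\xi:\xi\in v_\zeta\rangle$. Any two of these
filters are mutually generic over $W'$, and there is one name $\dot b\in W'$ such
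that $b_\zeta=\dot b[d_\zeta]$ for all $\zeta$.

The set $b_\zeta$ belongs to $W'[d_\zeta]$, and $d_{\zeta+1}$ is generic over
this model. So some $q\in d_{\zeta+1}$ forces that $b_\zeta\subseteq\dot b$. Let
$D_\zeta=\{x<\lambda:q\forces x\in\dot b\}$. Then $D_\zeta\in W'$ and
$b_\zeta\subseteq D_\zeta\subseteq b_{\zeta+1}$. Therefore some $q_\zeta\in
d_{\zeta+1}$ forces over $W'$ that
\[D_\zeta\subseteq\dot b\subseteq D_{\zeta+1}.\]
If $\zeta<\zeta'$ are limit ordinals, then $D_{\zeta+1}\subseteq
b_{\zeta+2}\subsetneq b_{\zeta'}\subseteq D_{\zeta'}$, so $q_\zeta$ and
$q_{\zeta'}$ are incompatible. But $\Fn(\nu)^m$ is ccc in $\bV[G]$.
\end{proof}

Now let $\theta$ be arbitrary. If $\theta=\Dep(\bB)$, take $\bB$ itself.
Otherwise $\bB$ has a chain of type $\theta^+$, so there are disjoint
$e,e'\in\bB$ each of which has a chain of type $\theta$ below it. Since $\bB$
embeds into $\bB\rest(-e)\times\bB\rest(-e')$, we may assume that
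$|\bB\rest(-e)|=\kappa$. The algebra $\bB\rest(-e)$ embeds into $\cP(\lambda)$,
so it has a subalgebra $\bB_0$ of size $\kappa$ and depth $\omega$. Let $\bB_1$
be the subalgebra of $\bB\rest e$ generated by a chain of type $\theta$. Then
$\bB_0\times\bB_1$ is isomorphic to a subalgebra of $\bB$, and it has size
$\kappa$ and depth $\theta$.
\end{proof}

Theorems \ref{irr}, \ref{hL} and \ref{depth} hold for every $i<N$ in the same
model. Together with Lemma \ref{basic}(4) they give all of Theorem \ref{main}
except clause (e). The following simple example shows that clause (d) is not a
theorem of ZFC.

\begin{example}
Assume $\lambda^{<\lambda}=\lambda>\omega$. Take $\lambda^+$ cofinal branches of
the tree $2^{<\lambda}$, and let $\bB$ be the algebra of subsets of the tree
which they generate. We show that each subalgebra $\bB'$ of size $\lambda^+$ has
a chain of type $\lambda$.

Up to complement, an element of $\bB$ coincides from some level $\delta$ on with
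the union of finitely many branches which are distinct at level $\delta$. Fix
$\lambda^+$ such elements of $\bB'$ with the same $\delta$, the same part below
$\delta$ and the same nodes at level $\delta$. There are only $\lambda$ finite
tuples of nodes. So one of these elements, say $a$, has for each
$\delta'<\lambda$ a companion $a'\neq a$ among them whose branches agree with
those of $a$ up to level $\delta'$. For unboundedly many $\delta'$ the set of
branches which $a'$ shares with $a$ is the same. Choose $\lambda$ such
companions, each with $\delta'$ above all the splitting levels of the earlier
ones. The intersections $a\cap a'$ then form a strictly increasing sequence.
\end{example}

\section{Banach spaces (when $\kappa$ is measurable)}
In this section $N=1$, so $\lambda=\lambda_0$ and $\kappa=\Theta$. Then $\bP$ is
$\kappa$--cc and has size $\kappa$, so $\kappa^{\aleph_0}=\kappa$ in $\bV[G]$.

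\begin{theorem}
\label{banach}
If $\kappa$ is measurable in $\bV$, then in $\bV[G]$ every Banach space of
density $\geq\kappa$ has a biorthogonal system of size $\kappa$.
\end{theorem}

\begin{proof}
By the Hahn--Banach theorem it is enough to consider a space $X$ of density
exactly $\kappa$. Then $|X|=\kappa$. Suppose first that for some functionals
$g_n$ in the dual ball the operator $y\mapsto\langle g_n(y):n<\omega\rangle$ from
$X$ to $\ell_\infty\subseteq\ell_\infty(\lambda)$ has range of density $\kappa$.
Apply Proposition \ref{irrfun} to the range and take preimages. We get $\kappa$
vectors, none of them in the closed linear span of the others, and the
Hahn--Banach theorem supplies the functionals. So we may assume that
\begin{enumerate}
\item[$(\boxtimes)$] each such operator has range of density $\leq\lambda$.
\end{enumerate}

Write $X=\bigcup_{\beta<\kappa}X_\beta$, an increasing union of closed subspaces
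of density $\leq\lambda$. We write $f\perp X_\beta$ if $f$ vanishes on $X_\beta$.
Since $|X|=\kappa^{\aleph_0}=\kappa$, there is a sequence $\langle
f_\zeta:\zeta<\kappa\rangle$ in the dual ball such that
\begin{enumerate}
\item[(A)] if $y\in X\setminus X_\beta$, then $f_\zeta\perp X_\beta$ and
$f_\zeta(y)\neq 0$ for some $\zeta$,
\item[(B)] each $\omega$--sequence of the functionals $f_\zeta$ has a weak$^*$
cluster point among the $f_\zeta$.
\end{enumerate}

Let $j:\bV\to M$ be the ultrapower embedding given by a normal measure on
$\kappa$. Then $j(\bP)$ is the forcing of Section 2 defined in $M$ from $\lambda$
and $j(\kappa)$. Our $\bP$ consists of the conditions of $j(\bP)$ whose two
domains are included in $\kappa$, restriction to $\kappa$ is a projection onto
$\bP$, and $j$ is the identity on $\bP$. Let $H\subseteq j(\bP)$ be generic over
$\bV$ with $H\cap\bP=G$, and lift $j$ to $j:\bV[G]\to M[H]$. Let
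$C^*:j(\kappa)\to 2$ be the Cohen part of $H$, and let
$C'=C^*\rest[\kappa,j(\kappa))$. The cardinal $\kappa$ is not a successor in $M$,
so no collapse takes place at the coordinate $\kappa$. Hence
$M[H^\kappa]=M[G][C']$, and $C'$ is generic for $\Fn(j(\kappa)\setminus\kappa)$
over $M[G]$.

By elementarity there is a unit vector $x\in j(X)$ outside the $\kappa$-th member
of $j(\langle X_\beta:\beta<\kappa\rangle)$. In particular, $x\notin j(X_\beta)$
for $\beta<\kappa$. Define $\varphi:\kappa\to[-1,1]$ by
\[\varphi(\zeta)=j(f_\zeta)(x).\]
Note that $\varphi\in M[H]$.

\begin{claim}
\label{local}
If $A\in M[G]$ is a countable subset of $\kappa$ and $\vare>0$, then there is a
function $\psi\in M[G]$ such that $|\varphi-\psi|\leq\vare$ on $A$.
\end{claim}

\begin{proof}[Proof of the claim]
By $(\boxtimes)$, in $\bV[G]$ the set $\{\langle f_\zeta(y):\zeta\in A\rangle:
y\in X\}$ has a norm dense subset $S$ of size $\leq\lambda$. The sets $A$ and $S$
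have hereditary size $<\kappa$. So they belong to $M[G]$ and are fixed by $j$. By
elementarity, $\varphi\rest A$ is in the closure of $S$.
\end{proof}

\begin{claim}
\label{cohen}
$\varphi\in M[G][C']$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise apply Lemma \ref{split} in $M$ to $j(\bP)$, $\alpha=\kappa$ and
$\varphi$. We get $r<s$ and $\langle x_k,q_k,\eta_k:k<\omega\rangle\in M$ with
all $\eta_k\geq\kappa$. By Claim \ref{local} there is $\psi\in M[G]$ such that
$|\varphi(x_k)-\psi(x_k)|\leq(s-r)/2$ for all $k$. Let $e_k=0$ if
$\psi(x_k)\geq(r+s)/2$, and $e_k=1$ otherwise. By genericity the set
$I=\{k:q_k\rest\kappa\subseteq C\}$ is infinite. The conditions
\[q_k\rest[\kappa,j(\kappa))\cup\{(\eta_k,e_k)\},\qquad k\in I,\]
form a sequence in $M[G]$ and have pairwise disjoint domains, so one of them is
included in $C'$. For this $k$ we have $q_k\cup\{(\eta_k,e_k)\}\subseteq C^*$. If
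$e_k=0$ then $\varphi(x_k)<r$, and if $e_k=1$ then $\varphi(x_k)>s$. In both
cases $|\varphi(x_k)-\psi(x_k)|>(s-r)/2$, a contradiction.
\end{proof}

\begin{claim}
\label{global}
In $M[G]$ there is a countable family $\Psi$ of functions from $\kappa$ to
$[-1,1]$ such that $\varphi$ is a uniform limit of members of $\Psi$.
\end{claim}

\begin{proof}[Proof of the claim]
We work in $M[G]$ with the forcing $\Fn(j(\kappa)\setminus\kappa)$. By Claim
\ref{cohen}, $\varphi$ has a name $\dot\varphi$. Let $p^*\subseteq C'$ force that
$\dot\varphi:\kappa\to[-1,1]$ satisfies Claim \ref{local}. Call a condition
$p\geq p^*$ {\em $\vare$--wide\/} if there are $\zeta<\kappa$, rationals $r,s$
with $s-r>\vare$, and conditions $p_0,p_1\geq p$ such that
$p_0\forces\dot\varphi(\zeta)<r$ and $p_1\forces\dot\varphi(\zeta)>s$.

We show that for each $\vare>0$ the conditions which are not $\vare$--wide are
dense above $p^*$. Suppose that all extensions of some $p\geq p^*$ are
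$\vare$--wide. Closing off, we find countable sets $J\supseteq\dom(p)$ and
$A\subseteq\kappa$ such that each extension of $p$ in $\Fn(J)$ has witnesses
$\zeta\in A$ and $p_0,p_1\in\Fn(J)$. Take $p'\geq p$ and $\psi$ such that $p'$
forces $|\dot\varphi-\psi|\leq\vare/2$ on $A$. Let $\zeta,r,s,p_0,p_1$ be such
witnesses for $p'\rest J$. Both $p_0$ and $p_1$ are compatible with $p'$. Hence
$s-\vare/2<\psi(\zeta)<r+\vare/2$, contradicting $s-r>\vare$.

If $p$ is not $\vare$--wide, put
\[\psi_p(\zeta)=\sup\{s\in\bQ:\mbox{some }p_1\geq p\mbox{ forces }
\dot\varphi(\zeta)>s\}.\]
Then $p$ forces $\psi_p-\vare\leq\dot\varphi\leq\psi_p$. For each $n\geq 1$ take
a maximal antichain above $p^*$ consisting of conditions which are not
$1/n$--wide. These antichains are countable, and we let $\Psi$ consist of the
corresponding functions $\psi_p$.
\end{proof}

Note that $\Psi\in\bV[G]$. Working in $\bV[G]$, call a functional {\em good\/} if
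it has the form $f_\zeta-f_{\zeta'}$, where for some sequence
$\langle\zeta_n:n<\omega\rangle$
\begin{itemize}
\item $\lim_n\psi(\zeta_n)=\psi(\zeta)$ for every $\psi\in\Psi$, and
\item $f_{\zeta'}$ is a weak$^*$ cluster point of $\langle
f_{\zeta_n}:n<\omega\rangle$.
\end{itemize}
The next two claims say that there are few enough good functionals to leave
vectors for later, and yet enough to detect those vectors.

\begin{claim}
\label{vectors}
If $\beta<\kappa$ and $F\in\bV[G]$ is a set of at most $\lambda$ good
functionals, then some $y\in X\setminus X_\beta$ is annihilated by all members
of $F$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $g=f_\zeta-f_{\zeta'}$ be good, as witnessed by
$\langle\zeta_n:n<\omega\rangle$. By Claim \ref{global},
$\lim_n\varphi(\zeta_n)=\varphi(\zeta)$. By elementarity, $j(f_{\zeta'})$ is a
weak$^*$ cluster point of $\langle j(f_{\zeta_n}):n<\omega\rangle$, so
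$\varphi(\zeta')$ is a cluster point of
$\langle\varphi(\zeta_n):n<\omega\rangle$. Hence
$\varphi(\zeta')=\varphi(\zeta)$, that is, $j(g)(x)=0$. Since $|F|<\kappa$, we
have $j(F)=\{j(g):g\in F\}$. Thus $x$ is an element of $j(X)\setminus j(X_\beta)$
annihilated by all members of $j(F)$, and the claim follows by elementarity.
\end{proof}

\begin{claim}
\label{functionals}
There is $\beta_0<\kappa$ such that, whenever $\beta_0\leq\beta<\kappa$ and $y\in
X\setminus X_\beta$, some good $g$ satisfies $g\perp X_\beta$ and $g(y)\neq 0$.
\end{claim}

\begin{proof}[Proof of the claim]
We work in $\bV[G]$. Let $L_\beta$ be the closure of
\[\{\langle\psi(\zeta):\psi\in\Psi\rangle:\zeta<\kappa,\ f_\zeta\perp X_\beta\}\]
in the compact metrizable space $[-1,1]^\Psi$. The sets $L_\beta$ decrease, so
they are constant from some $\beta_0<\kappa$ on.

Let $\beta\geq\beta_0$ and $y\notin X_\beta$. By (A) there is $f_\zeta\perp
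X_\beta$ with $f_\zeta(y)\neq 0$. Take $\beta'>\beta$ with $y\in X_{\beta'}$. As
$L_{\beta'}=L_\beta$, there are $\zeta_n$ such that $f_{\zeta_n}\perp X_{\beta'}$
and $\lim_n\psi(\zeta_n)=\psi(\zeta)$ for all $\psi\in\Psi$. By (B), the sequence
$\langle f_{\zeta_n}:n<\omega\rangle$ has a weak$^*$ cluster point $f_{\zeta'}$,
and $f_{\zeta'}\perp X_{\beta'}$. Now $g=f_\zeta-f_{\zeta'}$ is good, $g\perp
X_\beta$ and $g(y)=f_\zeta(y)\neq 0$.
\end{proof}

We finish the proof in $\bV[G]$, choosing vectors $y_\xi$ and good functionals
$g_\xi$ by recursion on $\xi<\kappa$. At stage $\xi$ take $\beta\geq\beta_0$ such
that $y_\eta\in X_\beta$ for all $\eta<\xi$. By Claim \ref{vectors} there is
$y_\xi\in X\setminus X_\beta$ with $g_\eta(y_\xi)=0$ for all $\eta<\xi$. By Claim
\ref{functionals} there is a good $g_\xi\perp X_\beta$ with $g_\xi(y_\xi)\neq 0$.
The pairs $(y_\xi/g_\xi(y_\xi),g_\xi)$, $\xi<\kappa$, form a biorthogonal system.
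\end{proof}

This completes the proof of Theorem \ref{main}. Combining it with the example of
Brech and Koszmider \cite{BK} we get the following.

\begin{conclusion}
\begin{enumerate}
\item If it is consistent that there are infinitely many inaccessible cardinals,
then it is consistent that $\irr(\bB)=|\bB|$ whenever
$\aleph_2\leq|\bB|\leq\aleph_\omega$.
\item If a measurable cardinal is consistent, then each of the following
statements is independent of ZFC:
\begin{itemize}
\item every Boolean algebra of size $\aleph_2$ has an irredundant subset of size
$\aleph_2$;
\item every compact space $K$ with ${\rm hd}(K)\leq\aleph_1$ has ${\rm
hL}(K)\leq\aleph_1$;
\item every Banach space of density $\aleph_2$ has a biorthogonal system of size
$\aleph_2$.
\end{itemize}
For the first two statements an inaccessible cardinal is enough.
\end{enumerate}
\end{conclusion}

\begin{problem}
Is it consistent that $\irr(\bB)=|\bB|$ for all algebras of size $\aleph_1$ and
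of size $\aleph_2$ at the same time? Is it consistent for all algebras of size
$\aleph_{\omega+1}$?
\end{problem}

\begin{problem}
Is it consistent that $(\omega,\aleph_2)\in\Dep_{\rm Sr}(\bB)$ for every Boolean
algebra $\bB$ of size $\aleph_2$, whether or not it embeds into $\cP(\omega_1)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BS} J.~E. Baumgartner and S.~Shelah, {\em Remarks on superatomic Boolean
algebras}, Ann. Pure Appl. Logic 33 (1987), 109--129.

\bibitem{BK} C.~Brech and P.~Koszmider, {\em Thin-very tall compact scattered
spaces which are hereditarily separable}, Trans. Amer. Math. Soc. 363 (2011),
501--519.

\bibitem{Cu} J.~Cummings, {\em Iterated forcing and elementary embeddings}, in:
Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CS} J.~Cummings and S.~Shelah, {\em A model in which every Boolean
algebra has many subalgebras}, J. Symbolic Logic 60 (1995), 992--1004.

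\bibitem{DJ} M.~D\v{z}amonja and I.~Juh\'asz, {\em CH, a problem of Rolewicz and
bidiscrete systems}, Topology Appl. 158 (2011), 2485--2494.

\bibitem{HK} C.~S. Hida and P.~Koszmider, {\em Large irredundant sets in operator
algebras}, Canad. J. Math. 72 (2020), 988--1023; arXiv:1808.01511.

\bibitem{Ko} S.~Koppelberg, {\em Handbook of Boolean Algebras}, Vol.~1,
North-Holland, 1989.

\bibitem{Ku} K.~Kunen, {\em Inaccessibility properties of cardinals}, Ph.D.
thesis, Stanford University, 1968.

\bibitem{Mi} W.~Mitchell, {\em Aronszajn trees and the independence of the
transfer property}, Ann. Math. Logic 5 (1972), 21--46.

\bibitem{M2} J.~D. Monk, {\em Cardinal Invariants on Boolean Algebras}, Progress
in Mathematics 142, Birkh\"auser, 1996.

\bibitem{Ne} S.~Negrepontis, {\em Banach spaces and topology}, in: Handbook of
Set-Theoretic Topology, North-Holland, 1984, 1045--1142.

\bibitem{Ro} H.~P. Rosenthal, {\em A characterization of Banach spaces containing
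$\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 2411--2413.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, {\em Historic forcing for Depth},
Colloq. Math. 89 (2001), 99--115; arXiv:math/0006219.

\bibitem{Ru} M.~Rubin, {\em A Boolean algebra with few subalgebras, interval
Boolean algebras and retractiveness}, Trans. Amer. Math. Soc. 278 (1983), 65--89.

\bibitem{Sz} Z.~Szentmikl\'ossy, {\em S-spaces and L-spaces under Martin's
axiom}, in: Topology, Vol.~II, Colloq. Math. Soc. J\'anos Bolyai 23,
North-Holland, 1980, 1139--1145.

\bibitem{To1} S.~Todorcevic, {\em Partition Problems in Topology}, Contemporary
Mathematics 84, Amer. Math. Soc., 1989.

\bibitem{To2} S.~Todorcevic, {\em Irredundance in Boolean algebras}, Trans. Amer.
Math. Soc. 339 (1993), 35--44.

\bibitem{To3} S.~Todorcevic, {\em Biorthogonal systems and quotient spaces via
Baire category methods}, Math. Ann. 335 (2006), 687--715.

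\end{thebibliography}

\end{document}
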